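\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{eje}[teor]{Example}
\newtheorem{notas}[teor]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\des}{\displaystyle}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Nontrivial sections of the attractor]{A short proof of the integrability criterion for the attractor of purely dissipative parabolic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A family of non-autonomous scalar parabolic PDEs with absorption term $-\rho\,y^\theta$ is considered over a compact base flow. Obaya and Sanz proved that the section of the attractor over a point $p$ is nontrivial if the $(\theta-1)$-th power of the principal cocycle at $p$ is integrable for negative times. They also proved the converse for Neumann or Robin boundary conditions and nonnegative principal spectrum. Here both implications are obtained in a few lines from the variation of constants formula and H\"older's inequality. The same argument removes the two restrictions in the converse, and determines the size of the section up to constant factors.
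\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}\noindent
This paper deals with the nonnegative solutions of the scalar parabolic problems
\begin{equation}\label{power}
\left\{\begin{array}{l} \des\frac{\partial y}{\partial t}=\Delta\,y+h(p{\cdot}t,x)\,y-\rho\,y^\theta\,,\quad t>0\,,\;\,x\in U,\\[.2cm]
By=0\,,\quad t>0\,,\;\,x\in\partial U,
\end{array}\right.
\end{equation}
one for each point $p$ of a compact metric space $P$ carrying a continuous flow $(t,p)\mapsto p{\cdot}t$. The coefficient $h$ is only continuous, $\rho>0$, $\theta>1$, and the boundary conditions are of Neumann, Robin or Dirichlet type. The mild solutions generate a skew-product semiflow with a global attractor. Its section over $p$ has a greatest element $b(p)$, and the question is to decide for which $p$ this element is different from zero.
\par
The answer is given in terms of the linear part of the problems. This has a distinguished positive entire solution $c(t,p)\,e(p{\cdot}t)$, where the profile $e(p)$ has sup-norm one and $c(t,p)$ is a one-dimensional cocycle (see Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak~\cite{pote} and Shen and Yi~\cite{shyi}). The Sacker-Sell spectrum of $c$ is the principal spectrum $\Sigma_{\rm pr}$. For minimal and uniquely ergodic flows, the influence of the linear part on the attractor was analyzed by Cardoso et al.~\cite{cardoso}, Caraballo et al.~\cite{calaobsa} and Langa et al.~\cite{laos}. Related results on extremal and on positive complete trajectories are due to Robinson et al.~\cite{rorv} and to Rodr\'{\i}guez-Bernal and Vidal-L\'opez~\cite{rovi}.
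\par
For a compact and connected $P$, the main theorem of Obaya and Sanz~\cite[Theorem~5.5]{obsa} relates $b(p)$ to the condition
\begin{equation}\label{I}
I(p):=\int_{-\infty}^0 c(t,p)^{\theta-1}\,dt<\infty\,.
\end{equation}
It states that \eqref{I} implies that $b(p)$ is strongly positive, and that the converse holds if $\Sigma_{\rm pr}\subset[0,\infty)$ and the boundary conditions are of Neumann or Robin type. Their proof, the only one we know of, replaces $c$ by a cohomologous smooth cocycle and studies an auxiliary family of Bernoulli ODEs. For the converse, this family is perturbed so as to have an exponential dichotomy. The information is then carried to the PDE by classical sub- and supersolutions, after approximating the coefficients by smooth ones.
\par
We show that all these steps can be dispensed with, by working directly with the variation of constants formula relative to the linear part. For sufficiency, a solution starting at a multiple of $c(s,p)\,e(p{\cdot}s)$ stays below the corresponding linear solution, and this bound is inserted back into the formula. For necessity, a solution in the attractor is transported to time $0$ by the linear evolution and evaluated at one point, and H\"older's inequality gives a differential inequality which is integrated at once. The outcome is stronger than the original theorem: $\|b(p)\|$ is comparable to $I(p)^{-1/(\theta-1)}$, whatever the boundary conditions and the principal spectrum are.
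\par
Both devices come from the theory of blow-up for $y_t=\Delta y+y^\theta$. There, integrability of the $(\theta-1)$-th power of the sup-norm of a linear solution gives global existence for small data, as shown by Weissler~\cite{weis81} and Meier~\cite{meie}. The use of the linear evolution up to a fixed final time, together with convexity, goes back to Fujita~\cite{fuji} and Weissler~\cite{weis80}; abstract versions are given by Lenz et al.~\cite{lesz} and by Meglioli and Punzo~\cite{mepu}. The idea of comparing with multiples of the principal solution is already in~\cite{obsa}. Our contribution is to observe that the blow-up arguments, run from $-\infty$ and with the opposite sign in the nonlinear term, settle the present problem.
\par
Section~\ref{sec-preli} fixes the terminology. Section~\ref{sec-setting} describes the semiflow and the principal bundle, and proves three elementary auxiliary results. Section~\ref{sec-main} contains the main result, Theorem~\ref{teor-main}, and its extension to other nonlinear terms. Two examples are given in Section~\ref{sec-examples}. No result of~\cite{obsa} is used in the proofs.

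\section{Basic notions}\label{sec-preli}\noindent
Throughout, $P$ is a compact metric space with a continuous flow $(t,p)\mapsto p{\cdot}t$; it need not be connected. If $Y$ is a closed subset of a Banach space, a {\em skew-product semiflow\/} on $P\times Y$ is a continuous semiflow of the form $\tau_t(p,z)=(p{\cdot}t,u(t,p,z))$, $t\geq0$. A {\em global attractor\/} is a compact set $\A\subset P\times Y$ such that $\tau_t(\A)=\A$ for all $t\geq0$ and the Hausdorff semidistance from $\tau_t(\mathbb{B})$ to $\A$ tends to $0$ as $t\to\infty$, for every bounded set $\mathbb{B}$. It exists as soon as some compact set absorbs all bounded sets, and it contains every compact invariant set (see Kloeden and Rasmussen~\cite{klra}). Its {\em sections\/} are the sets $A(p)=\{z\mid(p,z)\in\A\}$. We use two immediate consequences of the definition:
\begin{itemize}
\item[(a1)] $A(p)=u(t,p{\cdot}(-t),A(p{\cdot}(-t)))$ for $t\geq0$;
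\item[(a2)] if $(z_n)_n\subset Y$ is bounded and $t_n\to\infty$, then a subsequence of $u(t_n,p{\cdot}(-t_n),z_n)$ converges to a point of $A(p)$.
\end{itemize}
\par
Our spaces consist of continuous functions and are ordered pointwise. A subscript $+$ denotes the cone of nonnegative functions. The semiflow is {\em monotone\/} if $z_1\leq z_2$ implies $u(t,p,z_1)\leq u(t,p,z_2)$ for all $t\geq0$ and $p\in P$.

\section{The setting and some auxiliary results}\label{sec-setting}\noindent
Let $U\subset\R^m$ be a bounded, open and connected set with smooth boundary. The boundary operator is either $By=y$ (Dirichlet) or $By=\bar\alpha(x)\,y+\partial y/\partial n$ with $\bar\alpha\geq0$ smooth (Robin, or Neumann if $\bar\alpha\equiv0$). For $h\in C(P\times\bar U)$ we consider
\begin{equation}\label{general}
\left\{\begin{array}{l} \des\frac{\partial y}{\partial t}=\Delta\,y+h(p{\cdot}t,x)\,y+g(p{\cdot}t,x,y)\,,\quad t>0\,,\;\,x\in U,\\[.2cm]
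By=0\,,\quad t>0\,,\;\,x\in\partial U,
\end{array}\right.
\end{equation}
where $g$ and $\partial g/\partial y$ are continuous on $P\times\bar U\times\R$ and
\begin{itemize}
\item[(c1)] $g$ and $\partial g/\partial y$ vanish at $y=0$;
\item[(c2)] $y\,g(p,x,y)\leq0$ everywhere;
\item[(c3)] $g(p,x,y)/y\to-\infty$ as $|y|\to\infty$, uniformly in $(p,x)$.
\end{itemize}
The family \eqref{power} corresponds to $g=-\rho\,|y|^{\theta-1}y$.
\par
With Neumann or Robin conditions, put $X=X^\gamma=C(\bar U)$. With Dirichlet conditions, $X=C_0(\bar U)$ is the space of continuous functions vanishing on $\partial U$, and $X^\gamma=X^\alpha\hookrightarrow C^1(\bar U)\cap C_0(\bar U)$ is the fractional power space of the Dirichlet Laplacian in $L^\ell(U)$, with norm $\|{\cdot}\|_\alpha$, where $m<\ell<\infty$ and $1/2+m/(2\ell)<\alpha<1$. In all cases $\|{\cdot}\|$ stands for the sup-norm and for the induced norm of operators on $X$, and $z\gg0$ means that $z\in\Int X^\gamma_+$. The Laplacian generates a strongly continuous contraction semigroup $T(t)$ on $X$. In the Dirichlet case, by Theorem~1.4.3 in Henry~\cite{henr}, there is a $C>0$ such that
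\begin{equation}\label{smoothing}
\|T(t)\,z\|_\alpha\leq C\,t^{-\alpha}\|z\|\,,\quad 0<t\leq1\,,\;z\in X.
\end{equation}
\par
The mild solution $u(t)=u(t,p,z)$ of \eqref{general} is the continuous $X$-valued solution of
\begin{equation}\label{mild}
u(t)=T(t)\,z+\int_0^tT(t-r)\,\big(h(p{\cdot}r)\,u(r)+g(p{\cdot}r,u(r))\big)\,dr\,,
\end{equation}
where the variable $x$ is omitted. It lies in $X^\gamma$ for $t>0$. Mild solutions define a monotone skew-product semiflow on $P\times X$ with a compact absorbing set: see \cite[Proposition~2]{cardoso} and \cite[Theorem~3.1]{calaobsa} for Neumann or Robin conditions, and \cite[Propositions~3.2 and~3.4]{laos} for Dirichlet conditions. (The minimality of $P$ assumed in those papers plays no part in these facts.) Since $0$ is a solution, $P\times X_+$ is positively invariant. Thus the semiflow and its restriction to $P\times X_+$ have global attractors $\A$ and $\A_+\subseteq\A$, with sections $A(p)$ and $A_+(p)$.
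\par
The upper boundary map $b$ was constructed in \cite{cardoso} and \cite{laos}. The following statement contains all we need about it.
\begin{prop}\label{prop-b}
For each $p\in P$, the sets $A(p)$ and $A_+(p)$ have a common greatest element $b(p)\in X^\gamma_+$. If $(z_n)_n\subset X_+$ is bounded, $t_n\to\infty$ and $u(t_n,p{\cdot}(-t_n),z_n)\geq z$ for all $n$, then $b(p)\geq z$.
\end{prop}
\begin{proof}
A compact subset of $X$ is equicontinuous, so $z^*(x)=\max\{|z(x)|\mid(q,z)\in\A\}$ defines an element of $X_+$. By (a1) and monotonicity, $u(n,p{\cdot}(-n),z^*)$ is an upper bound of $A(p)$ for every $n\geq1$. By (a2), this sequence has a limit point $b(p)\in A_+(p)\subseteq A(p)$, which is then the greatest element of both sets. It lies in $X^\gamma$ by (a1). The last assertion follows from (a2).
\end{proof}

\subsection{The linear part and the principal cocycle}
Let $\phi(t,p)\,z$ be the solution of \eqref{mild} with $g\equiv0$. It is jointly continuous in $(t,p,z)$, and the operators $\phi(t,p)$ are linear and positive on $X$. Gronwall's lemma gives $\|\phi(t,p)\|\leq\exp(Ht)$, with $H=\max|h|$. For $t>0$ they are compact and strongly positive on $X^\gamma$, and so the linear semiflow has a principal bundle (\cite{pote}, \cite{shyi}; see also \cite[Section~3]{laos}). That is, there is a continuous map $e:P\to\Int X^\gamma_+$ with $\|e(p)\|=1$, and a continuous map $c:\R\times P\to(0,\infty)$, such that
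\begin{equation}\label{c}
\begin{split}
\phi(t,p)\,e(p)&=c(t,p)\,e(p{\cdot}t)\quad\text{for }t\geq0\,,\\
c(t+s,p)&=c(t,p{\cdot}s)\,c(s,p)\quad\text{for }t,s\in\R\,.
\end{split}
\end{equation}
This defines the cocycle in \eqref{I}. Nothing else from principal spectral theory will be used.
\par
When $p$ is fixed, we write
\[
\Phi(t,s)=\phi(t-s,p{\cdot}s)\,,\qquad c(t)=c(t,p)\,,\qquad\psi(t)=c(t)\,e(p{\cdot}t)\,,
\]
so that, by \eqref{c},
\begin{equation}\label{psi}
\Phi(t,s)\,\psi(s)=\psi(t)\;\text{ for }s\leq t\,,\qquad\|\psi(t)\|=c(t)\,,\qquad\psi(0)=e(p)\,.
\end{equation}
By a {\em solution on $[s,0]$\/} we mean a map $v(t)=u(t-s,p{\cdot}s,v(s))$, $s\leq t\leq0$. We first check that the usual variation of constants formula needs no regularity of $h$.
\begin{lema}\label{lema-vc}
If $v$ is a solution on $[s,0]$ and $s\leq r\leq t\leq0$, then
\begin{equation}\label{vc}
v(t)=\Phi(t,r)\,v(r)+\int_r^t\Phi(t,\xi)\,g(p{\cdot}\xi,v(\xi))\,d\xi\,.
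\end{equation}
\end{lema}
\begin{proof}
Fix $r$, put $f(\xi)=g(p{\cdot}\xi,v(\xi))$ and let $w(t)$ be the right-hand side of \eqref{vc}. Insert in both of its terms the equation which defines $\Phi$,
\[
\Phi(t,\xi)\,z=T(t-\xi)\,z+\int_\xi^tT(t-\eta)\,h(p{\cdot}\eta)\,\Phi(\eta,\xi)\,z\,d\eta\,.
\]
Fubini's theorem gives $w(t)=T(t-r)\,v(r)+\int_r^tT(t-\eta)\,(h(p{\cdot}\eta)\,w(\eta)+f(\eta))\,d\eta$. By \eqref{mild}, $v$ solves this same linear equation, so $v=w$ by Gronwall's lemma.
\end{proof}
Next, the cocycle controls the norm of the whole linear evolution.
\begin{lema}\label{lema-norm}
There is a $K>0$ such that $\|\phi(t,p)\|\leq K\,c(t,p)$ for all $t\geq0$ and $p\in P$. Equivalently, $\|\Phi(0,r)\|\leq K/c(r)$ for all $r\leq0$ and $p\in P$.
\end{lema}
\begin{proof}
Let $\|z\|\leq1$. With Neumann or Robin conditions, $|z|\leq K\,e(p)$ for $1/K=\min_{P\times\bar U}e(q)(x)>0$, and it suffices to apply the positive operator $\phi(t,p)$.
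\par
With Dirichlet conditions we first let one unit of time pass. By \eqref{smoothing} and \eqref{mild} with $g\equiv0$, $\|\phi(1,p)\,z\|_\alpha$ is bounded independently of $p$ and $z$. The compact set $e(P)$ lies in the open set $\Int X^\alpha_+$, so there is a $K_1$, independent of $p$ and $z$, such that $e(p{\cdot}1)\pm\phi(1,p)\,z/K_1\geq0$. Applying $\phi(t-1,p{\cdot}1)$ we get
\[
\|\phi(t,p)\|\leq K_1\,c(t-1,p{\cdot}1)=K_1\,c(t,p)/c(1,p)\,,\quad t\geq1\,.
\]
Since $\|\phi(t,p)\|\leq\exp H$ for $t\leq1$, we can take $K=\max\{K_1,\exp H\}/c_*$, where $c_*>0$ is the minimum of $c$ on $[-1,1]\times P$.
\par
The two forms of the statement are equivalent because $c(-r,p{\cdot}r)=1/c(r,p)$.
\end{proof}

\section{The nontrivial sections of the attractor}\label{sec-main}\noindent
We can now prove the main result. The implication (iii)$\Rightarrow$(ii) is part (i) of \cite[Theorem~5.5]{obsa}. The implication (ii)$\Rightarrow$(iii) is part (ii) of that theorem, freed from its additional hypotheses.
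\begin{teor}\label{teor-main}
Consider the family \eqref{power} with Neumann, Robin or Dirichlet boundary conditions, $h\in C(P\times\bar U)$, $\rho>0$ and $\theta>1$. For every $p\in P$ the following assertions are equivalent:
\begin{itemize}
\item[(i)] $A_+(p)\neq\{0\}$;
\item[(ii)] $b(p)\gg0$;
\item[(iii)] $c(t,p)^{\theta-1}\in L^1((-\infty,0])$, that is, $I(p)<\infty$.
\end{itemize}
When they hold, and with $K$ the constant in Lemma~$\ref{lema-norm}$,
\begin{equation}\label{bounds}
b(p)\geq\frac{\theta-1}{\theta}\,\big(\theta\,\rho\,I(p)\big)^{-\frac1{\theta-1}}\,e(p)
\quad\text{and}\quad
\|b(p)\|\leq K\big((\theta-1)\,\rho\,I(p)\big)^{-\frac1{\theta-1}}.
\end{equation}
\end{teor}
\begin{proof}
(ii)$\Rightarrow$(i) is clear, since $b(p)\in A_+(p)$.
\par
(iii)$\Rightarrow$(ii) Given $\lambda>0$ and $s<0$, let $v\geq0$ be the solution on $[s,0]$ with $v(s)=\lambda\,\psi(s)$. The integral in \eqref{vc} is nonpositive, so \eqref{psi} gives $v(r)\leq\lambda\,\psi(r)$ on $[s,0]$. Hence $v(r)^\theta\leq\lambda^\theta c(r)^{\theta-1}\psi(r)$. Using \eqref{vc} and \eqref{psi} again,
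\begin{equation}\label{lower}
v(0)\geq\lambda\,e(p)-\rho\,\lambda^\theta\int_s^0c(r)^{\theta-1}\,\Phi(0,r)\,\psi(r)\,dr\geq\big(\lambda-\rho\,\lambda^\theta I(p)\big)\,e(p)\,.
\end{equation}
As $I(p)<\infty$, there is a sequence $s_n\to-\infty$ with $\|\psi(s_n)\|=c(s_n)\leq1$. Therefore Proposition~\ref{prop-b} yields $b(p)\geq(\lambda-\rho\,\lambda^\theta I(p))\,e(p)$. The choice $\lambda^{1-\theta}=\theta\,\rho\,I(p)$ gives the first inequality in \eqref{bounds}, and so $b(p)\gg0$.
\par
(i)$\Rightarrow$(iii) By (i), $b(p)\neq0$. Fix any $x$ with $b(p)(x)>0$, and $s<0$. By (a1) there is a solution $v$ on $[s,0]$ with $v(r)\in A_+(p{\cdot}r)$ and $v(0)=b(p)$. Define
\[
N(r)=\big(\Phi(0,r)\,v(r)\big)(x)\,,\quad s\leq r\leq0\,.
\]
Formula \eqref{vc} with $t=0$, evaluated at $x$, shows that $N$ is of class $C^1$ and
\begin{equation}\label{N}
-N'(r)=\rho\,\big(\Phi(0,r)\,v(r)^\theta\big)(x)\geq0\,,
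\end{equation}
so that $N(r)\geq N(0)=b(p)(x)>0$. The positive functional $z\mapsto(\Phi(0,r)\,z)(x)$ on $X$ is integration against a positive measure, whose mass is at most $K/c(r)$ by Lemma~\ref{lema-norm}. H\"older's inequality for this measure gives
\[
N(r)^\theta\leq\Big(\frac{K}{c(r)}\Big)^{\theta-1}\big(\Phi(0,r)\,v(r)^\theta\big)(x)\,.
\]
Together with \eqref{N}, this says that $(N^{1-\theta})'(r)\geq(\theta-1)\,\rho\,K^{1-\theta}c(r)^{\theta-1}$. Integrating on $[s,0]$ and dropping the positive term $N(s)^{1-\theta}$,
\begin{equation}\label{upper}
b(p)(x)^{1-\theta}\geq(\theta-1)\,\rho\,K^{1-\theta}\int_s^0c(r)^{\theta-1}\,dr\,.
\end{equation}
Letting $s\to-\infty$ we obtain both (iii) and the second inequality in \eqref{bounds}.
\end{proof}
Each half of the proof uses only a one-sided bound for the nonlinear term, so that it applies to the general family \eqref{general} as well.
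\begin{teor}\label{teor-general}
Consider the family \eqref{general} under conditions $(c1)$-$(c3)$, with any of the three boundary conditions. Let $\rho>0$, $\delta>0$, $\theta>1$ and $p\in P$.
\begin{itemize}
\item[(i)] If $g\geq-\rho\,y^\theta$ on $P\times\bar U\times[0,\delta]$ and $I(p)<\infty$, then $b(p)\gg0$.
\item[(ii)] If $g\leq-\rho\,y^\theta$ on $P\times\bar U\times[0,\delta]$, $g<0$ for $y>0$, and $b(p)\neq0$, then $I(p)<\infty$.
\end{itemize}
\end{teor}
\begin{proof}
(i) Let $c_*>0$ be the minimum of $c$ on $[-1,1]\times P$. For $t\leq0$, \eqref{c} gives $c(r)\geq c_*\,c(t)$ on $[t-1,t]$, whence $(c_*\,c(t))^{\theta-1}\leq I(p)$. Thus we can choose $\lambda>0$ such that $\lambda\,c(t)\leq\delta$ for all $t\leq0$ and $\rho\,\lambda^{\theta-1}I(p)<1$. By (c2) and \eqref{vc}, the solution with $v(s)=\lambda\,\psi(s)$ satisfies $0\leq v(r)\leq\lambda\,\psi(r)\leq\delta$ on $[s,0]$. Then $g(p{\cdot}r,v(r))\geq-\rho\,v(r)^\theta$, so \eqref{lower} holds, and Proposition~\ref{prop-b} gives $b(p)\gg0$.
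\par
(ii) Take $R>\delta$ with $\|z\|\leq R$ for all $(q,z)\in\A_+$. Since $g$ has a negative maximum on $P\times\bar U\times[\delta,R]$, after decreasing $\rho$ we have $g\leq-\rho\,y^\theta$ on $P\times\bar U\times[0,R]$. Define $v$ and $N$ as in the previous proof. Then \eqref{N} holds with $\geq$ in place of the equality, and this is all that was used to obtain \eqref{upper}.
\end{proof}
\begin{notas}
1. Theorem~\ref{teor-general} contains the extension given in \cite[Theorem~5.9]{obsa}, where $g<0$ for $y>0$. Suppose that the $y$-derivatives of $g$ of orders $0,\dots,n$ vanish at $y=0$. If the $n$-th one is uniformly $\beta$-H\"older near $y=0$, with $0<\beta\leq1$, then Taylor's formula gives the bound in (i) with $\theta=n+\beta$. If the $(n+1)$-th one is continuous, and negative at $y=0$, it gives the bound in (ii) with $\theta=n+1$. Finally, if $\lambda_P=\max\Sigma_{\rm pr}>0$, Theorem~2.3 in Johnson et al.~\cite{jops} provides an ergodic measure for which $\lim_{t\to-\infty}\ln c(t,p)/t=\lambda_P$ almost everywhere. At these points $I(p)<\infty$ for every $\theta>1$, so that $b(p)\gg0$ under the bound in (i).
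\par
2. The second paragraph in the proof of Lemma~\ref{lema-norm} serves only to prove necessity with Dirichlet conditions. It can be skipped by a reader interested just in the theorem as stated in~\cite{obsa}.
\end{notas}

\section{Two examples}\label{sec-examples}\noindent
Let $a:\R\to\R$ be bounded and uniformly continuous, and let $P$ be the closure of its translates in the compact-open topology, with the shift flow. Let $\gamma_0$ be the first eigenvalue of $-\Delta$ with the chosen boundary conditions, and consider \eqref{power} with $h(p,x)=\gamma_0+p(0)$. Then $e(p)$ is the normalized first eigenfunction and $c(t,p)=\exp\int_0^tp(s)\,ds$. We also note that, by \eqref{c},
\begin{equation}\label{shift}
I(p{\cdot}t)=c(t,p)^{1-\theta}\int_{-\infty}^tc(r,p)^{\theta-1}\,dr\,.
\end{equation}
\begin{eje}
{\it The threshold exponent with Dirichlet conditions, and decay rates.} As in \cite[Example~6.1]{obsa}, take $a(t)=-2t$ for $|t|\leq1$ and $a(t)=-2/t$ for $|t|\geq1$. Then $P$ consists of the translates of $a$ and the null map. We have $c(t,0)=1$ and $c(t,a)=\exp(-1)\,t^{-2}$ for $|t|\geq1$. By Theorem~\ref{teor-main}, $\A_+$ is nontrivial if and only if $\theta>3/2$; in~\cite{obsa} the ``only if'' part is obtained for Neumann and Robin conditions. Moreover, for $\theta>3/2$, relations \eqref{bounds} and \eqref{shift} show that $\|b(a{\cdot}t)\|$ is comparable to $|t|^{-1/(\theta-1)}$ as $t\to-\infty$, and to $t^{-2}$ as $t\to\infty$.
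\end{eje}
\begin{eje}
{\it A principal spectrum containing negative numbers.} Take $a(t)=-2/t$ for $t\leq-1$, $a(t)=1-t$ for $-1\leq t\leq2$ and $a(t)=-1$ for $t\geq2$. Now $P$ consists of the translates of $a$ and the constants $0$ and $-1$, and $\Sigma_{\rm pr}=[-1,0]$. Here $I(0)=I(-1)=\infty$, and $c(t,a)$ is a multiple of $t^{-2}$ for $t\leq-1$. Thus, with any of the three boundary conditions, $\A_+=P\times\{0\}$ if $1<\theta\leq3/2$, whereas for $\theta>3/2$ the nontrivial sections are exactly those over the orbit of $a$.
\end{eje}

\end{document}
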